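\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Qu}[Thm]{Question}
\newtheorem{Remk}[Thm]{Remark}

\begin{document}

\title[A finite module and inner projection]{A finite module, inner projection, and embedded linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Kwak proved that if a projective scheme satisfies property $\mathbf N_{2,p}$, then for $p-1$ steps the syzygies of its projection from a smooth point embed into its own. In particular, the projection satisfies $\mathbf N_{2,p-1}$. Their proof analyzes the resolutions of infinitely generated modules. We give a short proof based on one finite module, which consists of the equations of degree at most one in the eliminated variable. The factor theorem supplies an exact sequence, and the result follows by comparing top degrees of syzygies.

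The argument works over any field, for ideals which need not be radical or saturated. It also gives the invariance of arithmetic depth and determines the singular centers for which the theorem remains true.

\bigskip
\noindent\textit{Keywords:} linear syzygies, inner projection, elimination, tangent cone, arithmetic depth.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X\subset\P^N$ be a nondegenerate reduced subscheme with saturated ideal $I_X\subset R=k[x_0,\ldots,x_N]$, and let $q=(1:0:\cdots:0)$ be a smooth point of $X$. Projecting from $q$ gives a subscheme $X_q\subset\P^{N-1}$, whose ideal $I_{X_q}\subset S=k[x_1,\ldots,x_N]$ is obtained by eliminating $x_0$. Elimination usually raises the degrees of equations and syzygies. Han and Kwak showed that, nevertheless, if $I_X$ satisfies property $\mathbf N_{2,p}$, then the natural maps
\[
\Tor_i^S(I_{X_q},k)_{i+j}\longrightarrow\Tor_i^R(I_X,k)_{i+j}\qquad(0\le i\le p-2,\ j\in\Z)
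\]
are injective, so that $X_q$ satisfies $\mathbf N_{2,p-1}$ \cite[Theorem 3.1, Corollary 3.4]{HK12}. This theorem on `embedded linear syzygies' parallels the results of Eisenbud, Green, Hulek and Popescu on linear sections \cite{EGHP}. Earlier, Choi, Kang and Kwak had used vector bundles to pass from $\mathbf N_p$ to $\mathbf N_{p-1}$ for smooth projectively normal varieties, with $q$ outside the trisecant variety \cite{CKK}.

The only proof of the full theorem that we know is that of \cite{HK12}; the extensions in \cite[\S2.3]{HK15} use the same framework. That proof applies the mapping cone sequence of Ahn and Kwak \cite{AK} to the infinitely generated $S$-module $I_X$. It then resolves $I_X/I_{X_q}$ using the whole chain of Green's partial elimination ideals \cite{G98}, and constructs an action of $x_0$ on the Tor modules of this quotient, although $x_0$ does not act on the quotient itself. Two diagram chases, which pass to large degrees, finish the argument. This suggests a question:
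\begin{center}
\textit{How much of the infinite module $I_X$ does the theorem need?}
\end{center}

\medskip
\noindent\textbf{Method} It needs only the finite module $K=I_X\cap(S\oplus Sx_0)$. Write $t_i$ for the largest degree of a minimal $i$-th syzygy. Two elementary exact sequences with $K$ in the middle give
\[
t_i(I_{X_q})+1\ \le\ \max\{t_i(K),\,t_{i+1}(I_X)\}\ \le\ \max\{t_i(I_{X_q}),\,i+2,\,t_{i+1}(I_X)\}.
\]
The first entry of the last maximum is smaller than the left side, so it can be dropped, and $\mathbf N_{2,p-1}$ follows. Injectivity is then immediate. The proof uses only the long exact sequence of Tor, the Koszul complex, and the equality of tangent cone and tangent space at a smooth point. The two sequences have close relatives in the literature, which are credited in Remark \ref{credit}.

\medskip
\noindent\textbf{Organization of the paper} Section \ref{prelim} fixes notation. The exact sequences are in Section \ref{sequences}, and the proof of the theorem is completed in Section \ref{main}. The remaining sections contain by-products. Section \ref{depthsec} recovers the depth theorem of Han and Kwak, and Section \ref{singular} treats their question on singular centers.

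\section{Definitions and Preliminaries}\label{prelim}

Throughout, $k$ is any field, $S=k[x_1,\ldots,x_N]$, $R=S[x_0]$ and $q=(1:0:\cdots:0)$.

\begin{Def}
Let $A$ be a standard graded polynomial ring over $k$.
\begin{itemize}
\item[(a)] For a finitely generated graded $A$-module $M$, put
\[
t_i(M)=\max\{d\mid\Tor_i^A(M,k)_d\neq0\}.
\]
This is an integer unless $\Tor_i^A(M,k)=0$, in which case it is $-\infty$.
\item[(b)] For $p\ge1$, an ideal $I\subset A$ satisfies \textit{property $\mathbf N_{2,p}$} if it is generated by quadrics and $t_i(I)\le i+2$ for $0\le i\le p-1$. The zero ideal is allowed.
\end{itemize}
\end{Def}

For an exact sequence $0\to M'\to M\to M''\to0$, the long exact sequence of Tor gives
\begin{align}
t_i(M')&\le\max\{t_i(M),\,t_{i+1}(M'')\},\label{left}\\
t_i(M)&\le\max\{t_i(M'),\,t_i(M'')\},\label{middle}\\
t_i(M'')&\le\max\{t_i(M),\,t_{i-1}(M')\}.\label{right}
\end{align}
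An ideal generated by $e$ independent linear forms is resolved by a Koszul complex, so it has $t_i=i+1$ for $0\le i<e$ and $t_i=-\infty$ for $i\ge e$. If $y$ is a new variable of degree one, then tensoring a minimal resolution with $A[y]$ shows that the $A[y]$-module $M[y]=M\otimes_AA[y]$ has the same $t_i$ as $M$.

Let $I\subset R$ be a homogeneous ideal and $J=I\cap S$. The Koszul complexes which compute $\Tor^S(J,k)$ and $\Tor^R(I,k)$ are contained one in the other:
\[
\textstyle\bigwedge^\bullet S_1\otimes_kJ\ \subset\ \bigwedge^\bullet R_1\otimes_kI .
\]
This inclusion induces the \textit{natural map}
\begin{equation}\label{natural}
f:\Tor_i^S(J,k)_{i+j}\longrightarrow\Tor_i^R(I,k)_{i+j}.
\end{equation}
It is the map of \cite[Theorem 3.1]{HK12}. Indeed, the inclusion factors through $\bigwedge^\bullet S_1\otimes I$, and $\bigwedge^\bullet R_1\otimes I$ is the cone of multiplication by $x_0$ on that complex.

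\medskip
\noindent\textbf{Convention} From now on, $I\subset R$ is an ideal generated by quadrics such that $X=\Proj R/I$ contains $q$. We put
\begin{itemize}
\item $J=I\cap S$;
\item $K=I\cap(S\oplus Sx_0)$;
\item $L=\{a\in S\mid ax_0+b\in I\text{ for some }b\in S\}$.
\end{itemize}
These are graded $S$-submodules of $S$ or of $S\oplus Sx_0$, so they are finitely generated. Their Tor modules are taken over $S$, and those of $I$ over $R$. In the notation of \cite{G98,HK12} they are $K_0(I)$, $\widetilde K_1(I)$ and $K_1(I)$.

\section{Two exact sequences and the Tangent space}\label{sequences}

By the definitions, $ax_0+b\mapsto a$ gives an exact sequence of graded $S$-modules
\begin{equation}\label{first}
0\longrightarrow J\longrightarrow K\longrightarrow L(-1)\longrightarrow0 .
\end{equation}
The second sequence recovers $I$ from $J$ and $K$. We view $J[y]\subset K[y]\subset I[y]$ inside the polynomial ring $R[y]$. We make $I$ an $S[y]$-module through the isomorphism $S[y]\simeq R$, $y\mapsto x_0$, which does not change the numbers $t_i(I)$.

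\begin{Prop}\label{key}
The following sequence of graded $S[y]$-modules is exact:
\begin{equation}\label{second}
0\longrightarrow J[y](-1)\xrightarrow{\ \cdot(y-x_0)\ }K[y]\xrightarrow{\ y\mapsto x_0\ }I\longrightarrow0 .
\end{equation}
\end{Prop}

\begin{proof}
The first map is defined because $J$ and $x_0J$ lie in $K$. It is injective, and the composite is zero. The image of the second map is the ideal of $R$ generated by $K$. A quadric through $q$ has no $x_0^2$ term, so $K$ contains the generators of $I$, and the second map is onto.

Suppose that $F=\sum f_ny^n\in K[y]$ vanishes at $y=x_0$. Then
\[
F=(y-x_0)\,G,\qquad\text{where}\quad G=\sum_nf_n\,\frac{y^n-x_0^n}{y-x_0}\in I[y].
\]
Since $F$ has degree at most one in $x_0$, the factor $G$ does not involve $x_0$. Hence $G\in J[y]$.
\end{proof}

Smoothness enters only through the next lemma. It is a part of \cite[Proposition 2.5]{HK12}, and we prove it directly.

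\begin{Lem}\label{tangent}
If $q$ is a smooth point of $X$, then $L$ is generated by the linear forms which define $T_qX$. In particular, $t_i(L)\le i+1$ for all $i$.
\end{Lem}

\begin{proof}
Work in the chart $x_0=1$, with origin $q$. The ideal $C\subset S$ of the tangent cone is generated by the lowest forms of the affine equations of $X$. If $a\in L$ is a nonzero form of degree $d$, then $ax_0+b\in I$ for some $b\in S_{d+1}$, and $a$ is the lowest form of $a+b$. Thus $L\subset C$.

Write the generators of $I$ as $\ell_\nu x_0+Q_\nu$ with $\ell_\nu\in S_1$ and $Q_\nu\in S_2$. The $\ell_\nu$ lie in $L$ and define the tangent space. At a smooth point the tangent cone equals the tangent space as a scheme, so the $\ell_\nu$ generate $C$. Hence they generate $L$.
\end{proof}

\begin{Remk}\label{credit}\textbf{(Related constructions)}
\begin{itemize}
\item[(a)] Sequence \eqref{first} is the first step of Green's filtration \cite{G98}. Han and Kwak use it in \cite[\S3.1]{HK15}, together with the map $x_0:J(-1)\to K$ and the mapping cone sequence, to estimate the Betti numbers of the linear strand.
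\item[(b)] Sequence \eqref{second} is a truncation of the classical characteristic sequence of an endomorphism, here $0\to I[y](-1)\to I[y]\to I\to0$. The long exact sequence of the latter is the mapping cone sequence of \cite{AK,HK12}. Truncating before taking Tor is what shortens the proof, because it makes $J$ itself one of the terms.
\item[(c)] Together, \eqref{first} and \eqref{second} build a resolution of $I$ from one resolution of $L$ and two of $J$. For Gorenstein ideals this is the shape of the Kustin--Miller complex of unprojection theory \cite{KM,PR}. The sequences also give $I/JR\simeq(LR/JR)(-1)$. Klein and Rajchgot obtained such an isomorphism for geometric vertex decompositions \cite[Theorem 4.1]{KR}.
\end{itemize}
\end{Remk}

\section{Embedded linear syzygies}\label{main}

We state the theorem of Han and Kwak for an arbitrary ideal generated by quadrics, so as to include the scheme-theoretic version of \cite[Remark 3.2]{HK12}.

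\begin{Thm}\label{mainthm}
Suppose that $I$ satisfies property $\mathbf N_{2,p}$ and that $q$ is a smooth point of $X$. Then the natural map
\[
f:\Tor_i^S(J,k)_{i+j}\longrightarrow\Tor_i^R(I,k)_{i+j}
\]
is injective for $0\le i\le p-2$ and all $j\in\Z$. If $p\ge2$, then $J$ satisfies property $\mathbf N_{2,p-1}$.
\end{Thm}

\begin{proof}
Apply \eqref{left} to \eqref{second}, and then \eqref{middle} to \eqref{first}. For every $i\ge0$ we get
\[
t_i(J)+1\ \le\ \max\{t_i(K),\,t_{i+1}(I)\}\ \le\ \max\{t_i(J),\,t_i(L)+1,\,t_{i+1}(I)\}.
\]
Either $t_i(J)=-\infty$ or $t_i(J)<t_i(J)+1$. In both cases,
\begin{equation}\label{bound}
t_i(J)\le\max\{t_i(L),\,t_{i+1}(I)-1\}.
\end{equation}
Let $0\le i\le p-2$. Then $t_{i+1}(I)\le i+3$ by hypothesis and $t_i(L)\le i+1$ by Lemma \ref{tangent}, so $t_i(J)\le i+2$. Moreover, $J$ is zero in degrees below two. Hence $J$ satisfies $\mathbf N_{2,p-1}$, and the source of $f$ is zero unless $j=2$.

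For $j=2$, neither Koszul complex has nonzero boundaries, because $J_1=I_1=0$. So $f$ is the restriction to cycles of the inclusion $\bigwedge^iS_1\otimes J_2\subset\bigwedge^iR_1\otimes I_2$, and it is injective.
\end{proof}

\begin{Coro}[{\cite[Theorem 3.1, Corollary 3.4]{HK12}}]
Let $k$ be algebraically closed, let $X\subset\P^N$ be a nondegenerate reduced subscheme whose saturated ideal $I_X$ satisfies $\mathbf N_{2,p}$, and let $q\in X$ be a smooth point. Put $X_q=\overline{\pi_q(X\setminus\{q\})}$, where $\pi_q$ is the projection from $q$. Then the natural map
\[
\Tor_i^S(I_{X_q},k)_{i+j}\longrightarrow\Tor_i^R(I_X,k)_{i+j}
\]
is injective for $0\le i\le p-2$ and all $j\in\Z$. If $p\ge2$, then $I_{X_q}$ satisfies $\mathbf N_{2,p-1}$.
\end{Coro}

\begin{proof}
Choose coordinates with $q=(1:0:\cdots:0)$. A form of positive degree in $S$ vanishes at $q$, so it vanishes on $X_q$ exactly when it vanishes on $X$. Thus $I_{X_q}=I_X\cap S$, and Theorem \ref{mainthm} applies with $I=I_X$.
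\end{proof}

\begin{Remk}
The proof of \eqref{bound} uses neither smoothness nor any condition on the syzygies of $I$. So \eqref{bound} holds for all $i\ge0$ under our standing convention, and we use it in this generality below.
\end{Remk}

\section{Arithmetic depth}\label{depthsec}

At the other end of the resolution, the same inequality gives the depth theorem \cite[Theorem 4.1]{HK12}.

\begin{Thm}\label{depththm}
Suppose that $I\neq0$ and that $q$ is a smooth point of $X$ lying on a component of maximal dimension. Then
\[
\pd_RR/I=\pd_SS/J+1\qquad\text{and}\qquad\depth R/I=\depth S/J .
\]
\end{Thm}

\begin{proof}
Put $e=N-\dim X$ and $m=\pd_SS/J$. The graded inclusion $S/J\subset R/I$ gives $\dim S/J\le N+1-e$, so $m\ge\operatorname{ht}J\ge e-1$. By Lemma \ref{tangent}, $L$ is generated by $e$ linear forms. Hence $\Tor_i(L,k)=0$ for $i>m$, while $\Tor_i(J,k)=0$ for $i\ge m$. Now \eqref{first} and \eqref{second} give $\Tor_i(I,k)=0$ for $i>m$.

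We claim that $\Tor_m(I,k)\neq0$. For $m=0$ this says that $I\neq0$. For $m\ge1$ we have $t_{m-1}(J)\ge m+1>t_{m-1}(L)$, since $J$ is zero in degrees below two. So \eqref{bound} forces $t_m(I)\neq-\infty$. Thus $\pd_RR/I=m+1$, and the depths agree by the Auslander--Buchsbaum formula.
\end{proof}

\begin{Remk}
The condition on the component is implicit in \cite{HK12}, where $T_qX$ is taken to have the same dimension as $X$. It is needed: for $I=(x_0x_1,x_0x_2)$, a line and the point $q$ in $\P^2$, we have $J=0$, $\depth R/I=1$ and $\depth S/J=2$.
\end{Remk}

\section{Singular centers and a Further question}\label{singular}

Han and Kwak asked what happens when the center is singular \cite[Question 5.3]{HK12}. Whether $\mathbf N_{2,p-1}$ still holds depends only on the tangent cone.

\begin{Prop}\label{singprop}
Suppose that $I$ satisfies $\mathbf N_{2,p}$ with $p\ge2$. Let $C\subset S$ be the ideal of the tangent cone of $X$ at the possibly singular point $q$. Then $J$ satisfies $\mathbf N_{2,p-1}$ if and only if $t_i(C)\le i+2$ for $0\le i\le p-2$.
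\end{Prop}

\begin{proof}
We first check that $L=C$, as observed in \cite[Proposition 2.5]{HK12}. The proof of Lemma \ref{tangent} gives $L\subset C$ without smoothness. Conversely, $C$ is generated by the leading coefficients, with respect to $x_0$, of the nonzero forms $g\in I$. Lift $g$ through \eqref{second} to $f_ny^n+\cdots+f_0\in K[y]$ with $n$ minimal. If $f_n\notin J$, the leading coefficient of $g$ is that of $f_n$, which lies in $L$. If $f_n\in J$, then $n=0$, since otherwise we could subtract $(y-x_0)f_ny^{n-1}$. In that case $g\in J\subset L$.

The `if' part now follows from \eqref{bound}. Suppose that $J$ satisfies $\mathbf N_{2,p-1}$, and let $0\le i\le p-2$. Applying \eqref{right} to \eqref{first} and \eqref{middle} to \eqref{second}, we obtain
\[
t_i(L)+1\le\max\{t_i(K),\,t_{i-1}(J)\}\le\max\{t_i(J)+1,\,t_i(I),\,t_{i-1}(J)\}\le i+3.\qedhere
\]
\end{proof}

\begin{Ex}\textbf{(Projection from a triple point)}
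Let $k=\mathbb C$, let $\Gamma\subset\P^2$ be an irreducible curve of degree $d\ge4$ with a triple point, and let $X=v_d(\Gamma)$ be its Veronese image, taken in its linear span. The coordinate ring of $X$ is that of $v_d(\P^2)$ modulo a linear nonzerodivisor, so the two have the same graded Betti numbers. By Green's theorem \cite{G84}, $v_d(\P^2)$ satisfies $\mathbf N_{2,d}$, and hence so does $X$.

At the triple point $q$, the ideal $C$ is minimally generated by linear forms and one cubic. By Proposition \ref{singprop} with $p=2$, the ideal $I_{X_q}$ is not generated by quadrics. So smoothness cannot be omitted from Theorem \ref{mainthm}, however large $p$ is.
\end{Ex}

Projection from a line $\ell\subset X$ through a smooth point $q$ is projection from $q$ followed by projection from the point $q'=\pi_q(\ell\setminus\{q\})$, which may be singular on $X_q$. By Theorem \ref{mainthm} and Proposition \ref{singprop}, the question whether the image satisfies $\mathbf N_{2,p-2}$ \cite[Question 5.5]{HK12} takes the following local form, which we do not pursue here.

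\begin{Qu}
Let $X$ be reduced and satisfy $\mathbf N_{2,p}$ with $p\ge3$, and let $\ell$, $q$ and $q'$ be as above. Does the ideal of the tangent cone of $X_q$ at $q'$ have $t_i\le i+2$ for $0\le i\le p-3$?
\end{Qu}

\end{document}
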